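\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\X{\widehat{X}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cX{\mathcal{X}}
\newcommand\bA{\mathbf{A}}
\newcommand\bB{\mathbf{B}}
\newcommand\bE{\mathbf{E}}
\newcommand\bF{\mathbf{F}}
\newcommand\bG{\mathbf{G}}
\newcommand\bH{\mathbf{H}}
\newcommand\bP{\mathbf{P}}
\newcommand\bS{\mathbf{S}}
\newcommand\IC{\mathbf{IC}}
\newcommand\ob{\mathfrak{o}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\pt{\mathrm{pt}}
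\newcommand\ev{\mathrm{ev}}
\newcommand\lra{\longrightarrow}
\newcommand\xlra[1]{\xrightarrow{\ #1\ }}

\begin{document}
\title{Existence and classification of self-dual sheaves on non-Witt spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which compact oriented PL pseudomanifolds carry a self-dual complex of sheaves compatible with intersection homology, and we classify these complexes up to concordance. One exists, for some PL stratification, if and only if a single class in the $L$-homology of the non-Witt locus vanishes. The concordance classes then form a torsor over the next $L$-homology group. In particular, if a non-Witt space of dimension divisible by four carries one such complex, then every integer is the signature of one. This contradicts the published theorem that the signature does not depend on the choice. We give a four-dimensional counterexample that can be checked by hand, and we prove independence under an additional hypothesis on the stratification.
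\end{abstract}

\maketitle

\tableofcontents

Intersection homology \cite{GM1,GM2} restores Poincar\'e duality on an oriented pseudomanifold by pairing complementary perversities. To obtain a signature one needs a theory that is paired with itself. Siegel \cite{Siegel} identified the spaces on which the middle perversities give such a theory, the Witt spaces, and Cheeger reached the same condition through $L^2$ cohomology. Cheeger also observed that, when the condition fails at a conical point, duality can be recovered by choosing a Lagrangian subspace in the middle cohomology of the link \cite{Cheeger}.

Banagl \cite{Ban02} extended this to arbitrary stratifications. He studied Verdier self-dual complexes $\bS$ lying between the two middle perversity complexes,
\begin{equation*}
	\IC_{\bar m}\lra \bS\lra \IC_{\bar n},
\end{equation*}
which we call \emph{self-dual sheaves}. They are built by choosing a Lagrangian subsheaf along each stratum of odd codimension. A stratified pseudomanifold that carries one is an \emph{$L$-space}. Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP1} developed the analytic counterpart, Cheeger spaces with self-dual mezzoperversities. Together with Banagl they showed that the two theories agree \cite{ABLMP}.

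Two questions are basic to this subject: which spaces carry a self-dual sheaf, and what depends on the choice? For the first, Banagl's structure theorem gives a tower of conditions, each depending on the choices made on the larger strata. These have been verified in special cases, such as Hilbert modular surfaces \cite{BK}, and the general problem is described as difficult in \cite{ALMP1}. For the second, the accepted answer is that the signature and the $L$-classes do not depend on the choice \cite{Ban06}. This is restated in \cite{ABLMP,Ban17}, and an analytic version appears in \cite{ALMP2}.

In this paper we answer both questions for all compact oriented PL pseudomanifolds, allowing all PL stratifications. The answer to the second is not the accepted one.

Let $\X$ have dimension $n$, and let $N\subseteq\X$ be the closed set where the Witt condition fails. Let $W_*$ be the homology theory represented by the $L$-theory spectrum of $\R$. Following Woolf \cite{Woolf}, we realize it by Witt groups of constructible sheaves. The intersection complex of the Witt space $\X\setminus N$ gives a class $[\IC]$ in the third term of the exact sequence
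\begin{equation*}
	W_n(N)\lra W_n(\X)\lra W_n(\X,N)\xlra{\partial}W_{n-1}(N).
\end{equation*}
Put $\ob(\X)=\partial[\IC]$. Rationally, this is the $L$-class of the boundary of a regular neighborhood of $N$, pushed into $N$. Our first result (Theorem \ref{thm:exist}) is that
\begin{equation*}
	\X\text{ is an $L$-space for some PL stratification}\iff \ob(\X)=0,
\end{equation*}
and that \emph{every} preimage of $[\IC]$ in $W_n(\X)$ is the class of a self-dual sheaf. Our second result (Theorem \ref{thm:conc}) is that, once one self-dual sheaf is fixed, there is a natural bijection
\begin{equation*}
	\{\text{self-dual sheaves on }\X\}/\text{concordance}\ \cong\ W_n(N).
\end{equation*}
Thus the tower of choices reduces to a computation in a homology theory.

It follows that if $4\mid n$ and $\X$ is a non-Witt $L$-space, then every integer is the signature of a self-dual sheaf on $\X$. In these dimensions the Witt spaces are exactly the $L$-spaces on which all self-dual sheaves have the same signature. In particular \cite[Theorem 4.1]{Ban06} is false as stated. Since this is a strong claim, \S\ref{sec:sign} gives a counterexample that is independent of the rest of the paper: on one stratified four-dimensional space, $\mathbb{CP}^2$ and $S^3\times S^1$ both push forward to self-dual sheaves. There we also prove that independence does hold for a fixed stratification if $N$ contains no stratum of even codimension. This covers the Hilbert modular surfaces treated in \cite{Ban06}. In \S\ref{sec:BS} we show that reductive Borel--Serre compactifications for $SL_3$ are not $L$-spaces with their natural stratification, but become $L$-spaces after refinement.

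The necessity of $\ob(\X)=0$ is formal. The difficulty in the converse is that a self-dual complex representing a given Witt class will in general have extra pieces supported on strata of even codimension, and the axioms forbid these. We show that such pieces can always be absorbed into the choice of Lagrangians on $N$. Switching between two transverse Lagrangians along a quadratic cone creates a new non-Witt stratum of any prescribed smaller odd codimension. On such a stratum, three Lagrangians in a row change the Witt class by a generator of either sign.

The last step is a sheaf-theoretic form of Wall's non-additivity theorem \cite{Wall}. For related appearances of the Maslov index see \cite{Thomas} and, for manifolds with corners, \cite{HMM}. We also use Balmer's localization sequence \cite{Balmer}, Banagl's extension across a single stratum \cite{Ban02}, and an exact category that occurs in \cite[\S9.3]{Ban07} and in Kashiwara's self-dual t-structure \cite{Kashiwara}. We work with real coefficients throughout. We do not treat non-triangulable spaces, nor the existence problem for a stratification fixed in advance.

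\section*{Notation}

A \emph{polyhedral set} is a difference $U=K\setminus K_0$ of compact polyhedra in a Euclidean space. A triangulation of $U$ is a triangulation of the pair $(K,K_0)$, and the \emph{simplices of $U$} are the open simplices contained in $U$. We write $\bar\sigma$ and $\partial\sigma$ for the closure and boundary of a simplex, $*$ for the join, and $C^\circ(L)$ for the open cone on $L$.

A polyhedral set $U$ is an \emph{$n$-dimensional pseudomanifold} if each of its simplices is a face of an $n$-simplex, and each of its $(n-1)$-simplices is a face of exactly two. The union of the simplices of codimension at most one is the \emph{regular part} of the triangulation. Pseudomanifolds are always oriented, and $\X$ always denotes a compact one. Whitney and Thom--Mather stratified pseudomanifolds can be triangulated \cite{Goresky}. Conversely, the simplices of codimension at least two and the regular part form a Thom--Mather stratification.

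Let $D(U)$ be the bounded derived category of complexes of sheaves of real vector spaces that are constructible for some triangulation of $U$. On an arbitrary open subset of $U$ we use the traces of the simplices. We write $\bH^q$ for cohomology sheaves and $\R_C$ for the constant sheaf on a locally closed set $C$, extended by zero. Complexes on closed subsets are identified with their extensions by zero. If $\cD$ is Verdier duality, we put
\begin{equation*}
	\cD_n=\cD(\,\cdot\,)[-n].
\end{equation*}
Complexes are indexed as in \cite{ABLMP}, so that $\IC_{\bar m}$ and $\IC_{\bar n}$ are $\R$ in degree zero on the regular part.

The \emph{non-Witt locus} $N$ of a pseudomanifold $U$ is the support of the cone of $\IC_{\bar m}\to\IC_{\bar n}$. It is closed, and it is a union of simplices of every triangulation. Its complement is the largest open Witt subspace, and there we write $\IC$ for either complex. If $\rho$ is a maximal simplex of $N$, then its link $L$ is a Witt space. Since $\rho\subseteq N$, it follows that
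\begin{equation}\tag{N}\label{eq:N}
	\operatorname{codim}\rho=2r+1\geq3\quad\text{and}\quad I\!H^r(L;\R)\neq0 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-dual sheaves and their Witt classes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix definitions and state the facts about Witt groups that we need. Let $U$ be an $n$-dimensional pseudomanifold.

\begin{definition}
A complex $\bS\in D(U)$ is {\bf refined} if it is constructible for a triangulation with the following properties.
\begin{itemize}
\item[(RP1)] An isomorphism $\R\cong\bS$ is given over the regular part.
\item[(RP2)] $\bH^q(\bS)=0$ for $q<0$.
\item[(RP3)] $\bH^q(i^*\bS)=0$ for $q\geq k/2$, where $i$ is the inclusion of any simplex of codimension $k\geq2$.
\item[(RP4)] $\bH^q(i^!\bS)=0$ for $q\leq k/2$, for the same inclusions.
\end{itemize}
A refined complex is a {\bf self-dual sheaf} if the isomorphism $\R\cong\cD_n\R$ given by the orientation extends from the regular part to an isomorphism $\phi:\bS\to\cD_n\bS$. We denote the class of self-dual sheaves by $SD(U)$.
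\end{definition}

These are the axioms of \cite[\S1]{ABLMP} for the stratification by simplices. The functor $\cD_n$ exchanges (RP3) and (RP4), and (RP2) follows from (RP1) and (RP4). The axioms persist under subdivision. Hence $SD(\X)$ is, up to a shift, the union of Banagl's categories $SD(\X,\cX)$ over all PL stratifications $\cX$; see \cite[\S2]{Ban17}.

We call a morphism of refined complexes \emph{canonical} if it is the identity of $\R$ over the regular part. Two refined complexes \emph{agree} on an open set if they are canonically isomorphic there.

\begin{lemma}\label{lem:rigid}$ $
\begin{itemize}
\item[i)] {\rm(\cite{CS}, \cite[\S1]{ABLMP})} A morphism of refined complexes is determined by its restriction to the regular part. In particular $\phi$ is unique and symmetric.
\item[ii)] Let $U=U'\cup U''$ with $U',U''$ open. Refined complexes on $U'$ and $U''$ that agree on $U'\cap U''$ glue to one on $U$, and so do canonical morphisms. Self-duality can be checked on $U'$ and $U''$ separately.
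\end{itemize}
\end{lemma}

\begin{proof}
Add the simplices in order of increasing codimension. At each step the kernel of restriction on $\Hom(\bA,\bB)$ is a quotient of $\Hom(i^*\bA,i^!\bB)$, which vanishes by (RP3) and (RP4). This proves (i).

Objects on two open sets glue by taking the cone of the Mayer--Vietoris map between their extensions by zero. Canonical morphisms coincide on the overlap by (i), so they glue by the Mayer--Vietoris sequence for $\Hom$. Apply this to $\phi$ for the last assertion.
\end{proof}

For a polyhedral set $U$, let $W_n(U)$ be Balmer's Witt group of $(D(U),\cD_n)$. It is generated by symmetric isomorphisms $\bB\to\cD_n\bB$, modulo those with a Lagrangian. Signs are normalized so that the orientation of an $n$-manifold is a symmetric form on $\R$. We use the following two results.

\begin{itemize}
\item[(W1)] (Balmer \cite{Balmer}.) For a closed polyhedral subset $Z\subseteq U$ there is an exact sequence
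\begin{equation*}
	W_n(Z)\lra W_n(U)\lra W_n(U\setminus Z)\xlra{\partial}W_{n-1}(Z)\lra W_{n-1}(U).
\end{equation*}
It is natural for enlarging $Z$ and for restriction to open sets. If a form on $U\setminus Z$ extends to a symmetric morphism $u:\bB\to\cD_n\bB$ on $U$, then its boundary is the cone of $u$ with the induced form.
\item[(W2)] (Woolf \cite[\S\S3--4]{Woolf}.) The groups $W_n(K,K_0)=W_n(K\setminus K_0)$ form a generalized homology theory on compact polyhedral pairs, with maps induced by direct image. It is isomorphic to $H_*(\,\cdot\,;\mathbb{L}^\bullet(\R))$. The group $W_n(\pt)$ is $\Z$, by the signature, if $4\mid n$, and is zero otherwise.
\end{itemize}

A self-dual sheaf has a class $[\bS]\in W_n(U)$. For $U=\X$, its image in $W_n(\pt)$ is the signature of $\bS$. We record two consequences of (W1) and (W2).

\begin{itemize}
\item[(W3)] Let $\sigma$ be the interior of a PL $d$-ball. Then $W_n(\sigma)=0$ unless $4\mid n-d$. In that case $W_n(\sigma)\cong\Z$, and a constant sheaf in degree $(n-d)/2$ with a symmetric form represents its signature, up to a fixed sign.
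\item[(W4)] Let $\bS\in SD(\X)$. The pullback of $\bS$ to $\X\times(0,1)$ is self-dual. Its boundary at either end is $\pm[\bS]$, with opposite signs at the two ends.
\end{itemize}

For (W3), the groups are given by (W2). A generator is constant on some smaller ball $\sigma'$, and restriction $W_n(\sigma)\to W_n(\sigma')$ is an isomorphism. So the Witt group of constant complexes, which is $\Z$, maps onto $W_n(\sigma')\cong\Z$ and hence bijectively. For (W4), let $j$ be the inclusion into $\X\times[0,1]$. The cone of $j_!\to Rj_*$ is a copy of $\bS$ at each end. By Lemma \ref{lem:rigid} its form is determined over the regular part, where it is the boundary orientation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lagrangian complexes}\label{sec:lag}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first recall how a self-dual sheaf is extended across one stratum. We then allow the Lagrangian subspace in that construction to be replaced by a constructible complex.

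\begin{definition}
A {\bf cell} for a complex $\bA$ is a polyhedral set $Y$, homeomorphic to a Euclidean space, together with an open neighborhood
\begin{equation*}
	O\cong Y\times C^\circ(L),
\end{equation*}
where $L$ is a compact stratified pseudomanifold and $\bA$ is constructible for the induced stratification of $O$. We allow $\bA$ to be defined only on $O\setminus Y$.
\end{definition}

Since $Y$ is contractible, $\bA$ is pulled back from the second factor. If $\bA$ is constructible for a triangulation, then each simplex of codimension at least two is a cell for $\bA$, with $O$ its open star.

Let $\bA$ be self-dual on $O\setminus Y$, and let $j:O\setminus Y\to O$ be the inclusion. The following facts are from \cite{Ban02}; see also \cite[\S\S1, 4]{ABLMP}.

If $Y$ has even codimension $k$, then $\tau_{<k/2}Rj_*\bA$ is the unique self-dual extension for which $Y$ is a cell. If $Y$ has codimension $2r+1$, put
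\begin{equation*}
	\bP_-=\tau_{\leq r-1}Rj_*\bA,\qquad \bP_+=\tau_{\leq r}Rj_*\bA,\qquad V=\mathbb{H}^r(L;\bA).
\end{equation*}
Both complexes are refined, and $\phi$ extends to isomorphisms $\bP_\pm\cong\cD_n\bP_\mp$. There is a distinguished triangle
\begin{equation}\label{eq:tri}
	V_Y[-r-1]\xlra{w}\bP_-\xlra{u}\bP_+\xlra{v}V_Y[-r],
\end{equation}
where $V_Y$ is the constant sheaf. The map $u$ is symmetric, by Lemma \ref{lem:rigid}. Comparing \eqref{eq:tri} with its dual gives an isomorphism $\omega:V\to V^*$ with
\begin{equation}\label{eq:omega}
	\cD_nw=\omega\circ v .
\end{equation}
Up to sign, $\omega$ is the intersection form of the link, and it is $(-1)^r$-symmetric. The self-dual extensions for which $Y$ is a cell correspond to the Lagrangian subspaces $\lambda\subseteq V$. The extension attached to $\lambda$ is the modified truncation $\tau_{\leq r}(Rj_*\bA,\lambda_Y)$, and its sheaf $\bH^r$ is $\lambda_Y$.

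In particular, every self-dual sheaf agrees with $\IC$ outside the non-Witt locus.

Keep $Y$ of codimension $2r+1$. For $\Lambda\in D(Y)$ write $\Lambda^\vee=R\mathcal{H}om(\Lambda,\R_Y)$, so that
\begin{equation*}
	\cD_n(\Lambda[-r-1])=\Lambda^\vee[-r].
\end{equation*}
Given a morphism $\iota:\Lambda\to V_Y$, define $\bS(\Lambda)$ and $\iota^\perp:\Lambda^\perp\to V_Y$ by distinguished triangles
\begin{gather}
	\Lambda[-r-1]\xlra{w\iota}\bP_-\lra\bS(\Lambda)\lra\Lambda[-r],\label{eq:S}\\
	\Lambda^\perp\xlra{\iota^\perp}V_Y\xlra{\iota^\vee\omega}\Lambda^\vee\lra\Lambda^\perp[1].\notag
\end{gather}
If $\Lambda$ is a subsheaf of $V_Y$, then $\bS(\Lambda)=\tau_{\leq r}(Rj_*\bA,\Lambda)$. This is the subcomplex of $\bP_+$ that is unchanged below degree $r$ and is the preimage of $\Lambda$ in degree $r$.

\begin{definition}
The complex $\Lambda$ is {\bf admissible} if $\bH^q(\Lambda)$ vanishes for $q<0$ and is supported in codimension at least $2q$ in $Y$ for $q\geq0$. It is {\bf Lagrangian} if $\Lambda^\perp\cong\Lambda$ compatibly with the maps to $V_Y$.
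\end{definition}

\begin{proposition}\label{prop:lag}
There is an isomorphism $\bS(\Lambda^\perp)\cong\cD_n\bS(\Lambda)$ that equals $\phi$ on $O\setminus Y$. If $\Lambda$ is admissible, then
\begin{equation}\label{eq:stalk}
	\bH^{r+q}(\bS(\Lambda))|_Y=\bH^q(\Lambda)\qquad\text{for }q\geq0 .
\end{equation}
If $\Lambda$ and $\Lambda^\perp$ are admissible, then $\bS(\Lambda)$ is refined. If $\Lambda$ is admissible and Lagrangian, then $\bS(\Lambda)$ is a self-dual sheaf.
\end{proposition}

\begin{proof}
Dualize \eqref{eq:S} and use \eqref{eq:omega}. This shows that $\cD_n\bS(\Lambda)$ is the fiber of the composition
\begin{equation*}
	\bP_+\xlra{v}V_Y[-r]\xlra{\iota^\vee\omega}\Lambda^\vee[-r].
\end{equation*}
The octahedral axiom for this composition gives a triangle
\begin{equation*}
	\Lambda^\perp[-r-1]\xlra{\pm w\iota^\perp}\bP_-\lra\cD_n\bS(\Lambda)\lra\Lambda^\perp[-r]
\end{equation*}
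in which $\bP_-\to\cD_n\bS(\Lambda)\to\bP_+$ is $u$. Hence $\bS(\Lambda^\perp)\cong\cD_n\bS(\Lambda)$ compatibly with the maps from $\bP_-$. This is the first claim.

Since $\bP_-$ has no cohomology in degrees $\geq r$, the triangle \eqref{eq:S} gives \eqref{eq:stalk}. A simplex of codimension $c$ in $Y$ has codimension $k=2r+1+c$ in $O$. Over it, $\bS(\Lambda)$ has cohomology only in degrees at most $r+c/2<k/2$. This is (RP3). If $\Lambda^\perp$ is also admissible, then $\cD_n\bS(\Lambda)$ satisfies (RP3), so $\bS(\Lambda)$ satisfies (RP4). The remaining assertions follow.
\end{proof}

We shall use this as follows. Let $\bA\in SD(U)$ have a cell $Y$ of odd codimension, with Lagrangian subspace $\lambda$. Suppose that $\Lambda$ and $\Lambda^\perp$ are admissible, and that $\Lambda=\lambda_Y$ outside a polyhedral set $T\subseteq Y$ which is closed in $U$. Then $\bS(\Lambda)$ agrees with $\bA$ on $O\setminus T$. By Lemma \ref{lem:rigid} it glues with $\bA|_{U\setminus T}$ to a refined complex $\bA(\Lambda)$ on $U$. We have $\cD_n\bA(\Lambda)\cong\bA(\Lambda^\perp)$ canonically, and $\bA(\Lambda)\in SD(U)$ if $\Lambda$ is Lagrangian.

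%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two local modifications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\bA$ is a self-dual sheaf on an $n$-dimensional pseudomanifold $U$.

\begin{definition}
A {\bf non-Witt cell of type $(d,e)$} for $\bA$ is a cell $Y$ of odd codimension with $V\neq0$, together with a homeomorphism
\begin{equation*}
	Y\cong\R^d\times Q,
\end{equation*}
where $Q\subset\R^e$ is an open convex polytope. We require that $\R^d\times C$ be polyhedral and closed in $U$ for every compact polyhedron $C\subset Q$.
\end{definition}

The factor $\R^d$ is a parameter space. Complexes on $Q$ will be pulled back to $Y$ without change of notation. The first modification lowers $e$ to one.

\begin{proposition}\label{prop:descend}
Let $\R^d\times Q$ be a non-Witt cell of type $(d,2m+1)$ for $\bA$, with $m\geq1$. There are a compact polyhedron $C\subset Q$, an open segment $I\subset C$, and $\bA'\in SD(U)$ with the following properties: $\bA'$ agrees with $\bA$ outside $\R^d\times C$, and $\R^d\times I$ is a non-Witt cell of type $(d,1)$ for $\bA'$.
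\end{proposition}

\begin{proof}
Using the maximum norm, let
\begin{equation*}
	C_0=\{(x,y)\in\R^m\times\R^m:\ |x|\leq|y|\leq1\},\qquad C=C_0\times[0,1].
\end{equation*}
After an affine change of coordinates we may assume $C\subset Q$. Let $I=\{0\}\times(0,1)$ and $\Omega=Q\setminus C$. Let $\lambda\subset V$ be the Lagrangian subspace of $\bA$, choose a complementary Lagrangian subspace $\lambda'$, and put
\begin{equation*}
	\Lambda=(\lambda\otimes\R_\Omega)\oplus(\lambda'\otimes\R_C^\vee).
\end{equation*}
We map $\Lambda$ to $V_Y$ using the first arrows of the mutually dual triangles
\begin{equation*}
	\R_\Omega\lra\R\lra\R_C,\qquad \R_C^\vee\lra\R\lra\R_\Omega^\vee .
\end{equation*}
The form $\omega$ identifies $\lambda$ with $\lambda'^*$ and $\lambda'$ with $\lambda^*$. So $\Lambda\to V_Y\to\Lambda^\vee$ is the direct sum of the first triangle tensored with $\lambda$ and the second tensored with $\lambda'$. Hence $\Lambda$ is Lagrangian. It equals $\lambda_Y$ over $\Omega$.

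The stalk of $\bH^q(\R_C^\vee)$ at $z\in C$ is the local homology $H_{2m+1-q}(C,C\setminus z;\R)$. The set $C_0$ is the cone on $[-1,1]^m\times\partial[-1,1]^m\simeq S^{m-1}$, and away from the vertex it is a $2m$-manifold with boundary. By the K\"unneth formula, the stalk cohomology of $\R_C^\vee$ is therefore
\begin{itemize}
\item $\R$ in degree $0$ at interior points of $C$,
\item $\R$ in degree $m$ at points of $I$,
\item zero at all other points.
\end{itemize}
As $I$ has codimension $2m$, the complex $\Lambda$ is admissible. Thus $\bA'=\bA(\Lambda)$ is a self-dual sheaf.

The set $C_0$ is conical near the origin. So $Y'=\R^d\times I$ is a cell for $\bA'$, with link $S^{2m-1}*L$ and codimension $2(r+m)+1$. Its Lagrangian subspace is the stalk of $\bH^{r+m}(\bA')$, which is $\lambda'$ by \eqref{eq:stalk}. This is nonzero, so $Y'$ is a non-Witt cell.
\end{proof}

For the second modification we need to compute a Witt class. Let $\cE\subseteq D(U)$ consist of the complexes such that, for some triangulation and every simplex of codimension $k\geq0$,
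\begin{equation*}
	\bH^q(i^*\,\cdot\,)=0\ \text{ for }q>k/2,\qquad \bH^q(i^!\,\cdot\,)=0\ \text{ for }q<k/2 .
\end{equation*}
This category contains the refined complexes and is preserved by $\cD_n$. It is an extension-closed subcategory of the abelian category of perverse sheaves \cite{BBD} for the perversity $\lfloor k/2\rfloor$. So it is an exact category with duality, whose exact sequences are the distinguished triangles with all terms in $\cE$.

We use sublagrangian reduction in the following form \cite[\S2]{Schlichting}. Let $\bE\in\cE$ carry a symmetric isomorphism, and let $\bB\to\bE$ be an isotropic admissible monomorphism. Suppose that $\bB\to\bB^\perp$ is also admissible. Then $\bB^\perp/\bB$ carries a unique form whose pullback to $\bB^\perp$ is the restriction of the form of $\bE$. This form is nondegenerate, and the sum of $\bE$ with the negative of $\bB^\perp/\bB$ has a Lagrangian in $\cE$.

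The connecting morphism of an exact sequence in $\cE$ is unique \cite[1.1.10]{BBD}. A Lagrangian in $\cE$ is therefore also a Lagrangian in Balmer's sense, and
\begin{equation}\label{eq:reduce}
	[\bE]=[\bB^\perp/\bB]\quad\text{in }W_n(U).
\end{equation}

\begin{proposition}\label{prop:maslov}
Let $\R^d\times Q$ be a non-Witt cell of type $(d,1)$ for $\bA$, of codimension $2r+1$ with $r$ odd. Let $[a,b]\subset Q$ have midpoint $c$, and put $\bF=\R_{\R^d\times\{c\}}[-r-1]$. There are a symmetric isomorphism $\psi:\bF\to\cD_n\bF$ and sheaves $\bA_\pm\in SD(U)$, agreeing with $\bA$ outside $\R^d\times[a,b]$, such that
\begin{equation*}
	[\bA_\pm]=[\bA]\pm[\bF,\psi]\quad\text{in }W_n(U).
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $[a,b]=[-1,1]$ and that $Q$ is symmetric about $0$. Put $J=Q\setminus[-1,1]$. The space $V$ is symplectic and nonzero. So there is an orthogonal splitting $V=H\oplus V''$, with $H$ a plane, in which the Lagrangian subspace of $\bA$ is $\lambda=\ell_0\oplus\lambda''$. Choose lines $\ell_1,\ell_2\subset H$ with $\ell_0,\ell_1,\ell_2$ distinct. Define subsheaves of $V_Y$ by
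\begin{align*}
	\Lambda_0&=\lambda''_Y\oplus(\ell_0\otimes\R_J),\\
	\Lambda_+&=\Lambda_0\oplus(\ell_1\otimes\R_{(-1,0)})\oplus(\ell_2\otimes\R_{(0,1)}),\\
	\Lambda_-&=\Lambda_0\oplus(\ell_2\otimes\R_{(-1,0)})\oplus(\ell_1\otimes\R_{(0,1)}).
\end{align*}
The dual of the constant sheaf on an open interval is the constant sheaf on its closure in $Q$. Since the three lines are pairwise transverse, $V_Y\to\Lambda_\pm^\vee$ is onto with kernel $\Lambda_\pm$. Thus $\Lambda_\pm$ are Lagrangian, and we set $\bA_\pm=\bA(\Lambda_\pm)$.

In the same way, $\Lambda_0^\perp$ is the subsheaf with stalk $\lambda$ over $\bar J$ and stalk $H\oplus\lambda''$ over $(-1,1)$. Comparing stalks gives
\begin{equation}\label{eq:wall}
	\Lambda_\pm\cap\lambda_Y=\Lambda_0,\qquad \Lambda_0^\perp/(\Lambda_\pm+\lambda_Y)\cong\R_{\{0\}} .
\end{equation}

Fix a sign. Give $\bE_\pm=\bA_\pm\oplus\bA$ the form $\phi\oplus(-\phi)$. Let $\bB=\bA(\Lambda_0)$, which is refined, and let $\beta:\bB\to\bE_\pm$ have the two canonical maps as components. By Lemma \ref{lem:rigid}, the adjoint map
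\begin{equation*}
	\bE_\pm\lra\cD_n\bB=\bA(\Lambda_0^\perp)
\end{equation*}
is the difference of the canonical maps, and $\beta$ is isotropic. Let $\bG$ be the cone of $\beta$. The adjoint map factors through a map $\bG\to\cD_n\bB$. The factorization is unique, also over open subsets, because perverse sheaves have no negative Ext groups.

Outside $\R^d\times[-1,1]$ the map $\bG\to\cD_n\bB$ is an isomorphism. Over $O$, the first identity in \eqref{eq:wall} gives an exact sequence of truncations
\begin{equation*}
	0\lra\bS(\Lambda_0)\lra\bS(\Lambda_\pm)\oplus\bS(\lambda_Y)\lra\bS(\Lambda_\pm+\lambda_Y)\lra0 .
\end{equation*}
So there $\bG\to\cD_n\bB$ is the inclusion $\bS(\Lambda_\pm+\lambda_Y)\subset\bS(\Lambda_0^\perp)$. The second identity in \eqref{eq:wall} now gives a triangle on $U$,
\begin{equation*}
	\bF\lra\bG\lra\cD_n\bB\lra\bF[1].
\end{equation*}
The support of $\bF$ is a closed submanifold of codimension $2r+2$, so $\bF\in\cE$ and hence $\bG\in\cE$. Therefore $\beta$ is an admissible monomorphism, $\bB^\perp$ is the preimage of $\bF$ in $\bE_\pm$, and $\bB^\perp/\bB=\bF$. By \eqref{eq:reduce},
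\begin{equation*}
	[\bA_\pm]-[\bA]=[\bF,\psi_\pm]
\end{equation*}
for the reduced forms $\psi_\pm$.

It remains to compare $\psi_+$ and $\psi_-$. They are determined by the restrictions of the above data to $O=\R^d\times Q\times C^\circ(L)$. Let $\theta$ be the reflection of the factor $Q$. Since $\bA|_O$ is pulled back from $C^\circ(L)$, the functor $\theta^*$ preserves $\bA$ and $\bB$, and exchanges $\bA_+$ and $\bA_-$. Since $\theta$ reverses the orientation, it changes the sign of each $\phi$. The uniqueness of the reduced form gives
\begin{equation*}
	\theta^*(\bF,\psi_+)\cong(\bF,-\psi_-).
\end{equation*}
But $\theta$ is the identity on the support of $\bF$, so the left side is $(\bF,\psi_+)$. Take $\psi=\psi_+$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global existence and classification}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Both main results follow from the next extension theorem.

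\begin{theorem}\label{thm:ext}
Let $U$ be an $n$-dimensional pseudomanifold, $Z$ a compact subpolyhedron of its non-Witt locus $N$, and $R$ an open neighborhood of $Z$ in $U$. Suppose that $\bA\in SD(U\setminus Z)$, and that $x\in W_n(U)$ restricts to $[\bA]$. Then there is $\bS\in SD(U)$ with $[\bS]=x$ that agrees with $\bA$ outside a compact subset of $R$.
\end{theorem}

\begin{proof}
We argue by induction on $d=\dim Z$. There is nothing to prove if $Z$ is empty. Write $U=K\setminus K_0$. Choose a triangulation for which $Z$ is a subcomplex and $\bA$ is constructible, so fine that every closed simplex meeting $Z$ lies in $R$. Let $Z'$ be the $(d-1)$-skeleton of $Z$, and put $U'=U\setminus Z'$ and $x'=x|_{U'}$. By induction it suffices to find a self-dual sheaf on $U'$, of class $x'$, that agrees with $\bA$ outside a compact subset of $R$. Below, $\sigma$ runs over the $d$-simplices of $Z$. These are disjoint and closed in $U'$.

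\emph{Step 1: extension across the $d$-simplices.}
If $n-d$ is even, $\bA$ extends across each $\sigma$. Let $n-d=2r+1$. We need a Lagrangian subspace of the space $V$ attached to $\sigma$. If $r$ is odd, then $V$ is symplectic and there is one.

Let $r$ be even. The class $[\bA]$ extends to $U'$, so its boundary in $W_{n-1}(Z\setminus Z')=\bigoplus_\sigma W_{n-1}(\sigma)$ vanishes. Apply (W1) in the open star of $\sigma$ to the symmetric morphism $u$ of \eqref{eq:tri}. It shows that the $\sigma$-component of the boundary is the constant sheaf $V$ with the form $\pm\omega$. By (W3), $\omega$ has signature zero, so it has a Lagrangian subspace.

In all cases we obtain an extension $\bA_1\in SD(U')$ of $\bA$.

\emph{Step 2: the error.}
The class $x'-[\bA_1]$ vanishes on $U\setminus Z$, so it comes from $\bigoplus_\sigma W_n(\sigma)$. If $4\nmid n-d$ this group is zero and we are done. Assume $4\mid n-d$. Let $g_\sigma\in W_n(U')$ be the image of a generator of $W_n(\sigma)$. Then
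\begin{equation}\label{eq:error}
	x'-[\bA_1]=\sum_\sigma a_\sigma g_\sigma,\qquad a_\sigma\in\Z .
\end{equation}

\emph{Step 3: a non-Witt cell next to each $\sigma$.}
Choose a maximal simplex $\rho$ of $N$ having $\sigma$ as a face. By \eqref{eq:N}, the number $e=\dim\rho-d$ is odd, and in particular positive. The open star of $\rho$ misses $Z$ and meets $N$ only in $\rho$. So $\bA_1$ agrees with $\IC$ on the punctured star, and by \eqref{eq:N} the space $V$ attached to $\rho$ is nonzero.

Let $\hat\sigma$ be the barycenter of $\sigma$. Let $\rho'$ be the open $e$-simplex spanned by $\hat\sigma$ and the vertices of $\rho$ not in $\bar\sigma$. Then $\bar\rho=\partial\sigma*\bar\rho'$, and join coordinates give
\begin{equation*}
	\rho\cong C^\circ(\partial\sigma)\times\rho'\cong\R^d\times\rho' .
\end{equation*}
(For $d=0$ the set $\partial\sigma$ is empty and $\rho'=\rho$.) If $C\subset\rho'$ is a compact polyhedron, then
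\begin{equation*}
	\R^d\times C=(\partial\sigma*C)\setminus\partial\sigma,
\end{equation*}
which is polyhedral and closed in $U'$.

Choose a small open cube $Q_\sigma\subset\rho'$ near $\hat\sigma$, on which each barycentric coordinate of a vertex of $\sigma$ exceeds all those of the remaining vertices. The same inequalities then hold on $Y_\sigma=\R^d\times Q_\sigma$. Hence the sets $Y_\sigma$ are pairwise disjoint. Each is a non-Witt cell of type $(d,e)$ for $\bA_1$, whose neighborhood $Y_\sigma\times C^\circ(L)$ meets $N$ only in $Y_\sigma$. A modification along one of them therefore leaves the others unaffected.

For compact polyhedra $C\subset Q_\sigma$, the map $W_n(\R^d\times C)\to W_n(U')$ is induced by the inclusions of pairs
\begin{equation*}
	(\partial\sigma*C,\partial\sigma)\subseteq(\bar\rho,\partial\sigma)\subseteq(K,K_0\cup Z').
\end{equation*}
The inclusion of $(\bar\sigma,\partial\sigma)$ in $(\bar\rho,\partial\sigma)$ is a homology equivalence. So is the inclusion of $(\partial\sigma*z,\partial\sigma)$, for any point $z\in Q_\sigma$. By (W2) and (W3) we conclude:
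\begin{itemize}
\item[(a)] the image of $W_n(\R^d\times C)$ in $W_n(U')$ lies in $\Z g_\sigma$;
\item[(b)] the constant sheaf of rank one on $\R^d\times\{z\}$ in degree $(n-d)/2$, with any symmetric isomorphism, has class $\pm g_\sigma$.
\end{itemize}

\emph{Step 4: correction.}
If $e>1$, apply Proposition \ref{prop:descend} to $Y_\sigma$. By (W1) and (a), this changes the Witt class by a multiple of $g_\sigma$. So \eqref{eq:error} still holds for the new sheaf, with a new coefficient $a_\sigma$. In either case we now have a non-Witt cell of type $(d,1)$ inside $Y_\sigma$, of codimension $n-d-1\equiv3\pmod4$.

Apply Proposition \ref{prop:maslov} on $|a_\sigma|$ disjoint closed intervals of this cell. By (b), each application changes the class by $g_\sigma$ or by $-g_\sigma$, as we choose. So we can remove the term $a_\sigma g_\sigma$. After doing this for every $\sigma$ we have a self-dual sheaf of class $x'$. All changes took place in the closed simplices $\bar\rho\subset R$.
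\end{proof}

From now on $N$ is the non-Witt locus of $\X$, and $n=\dim\X$.

\begin{definition}
The {\bf duality obstruction} of $\X$ is
\begin{equation*}
	\ob(\X)=\partial[\IC]\in W_{n-1}(N),
\end{equation*}
where $[\IC]\in W_n(\X\setminus N)$ is the class of the intersection complex.
\end{definition}

\begin{theorem}\label{thm:exist}
A class $x\in W_n(\X)$ is represented by a self-dual sheaf if and only if it restricts to $[\IC]$ on $\X\setminus N$. In particular the following are equivalent:
\begin{itemize}
\item[i)] $\ob(\X)=0$;
\item[ii)] $\X$ is an $L$-space for some PL stratification;
\item[iii)] $\X$ is a Cheeger space for the stratification given by some triangulation.
\end{itemize}
\end{theorem}

\begin{proof}
Every self-dual sheaf agrees with $\IC$ outside $N$. For the converse apply Theorem \ref{thm:ext} with $Z=N$ and $\bA=\IC$. The equivalence of (i) and (ii) then follows from (W1). A smoothly stratified pseudomanifold is a Cheeger space exactly when it is an $L$-space \cite[\S\S4--5]{ABLMP}, which gives (iii).
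\end{proof}

\begin{corollary}\label{cor:sign}
Suppose that $4\mid n$, that $\X$ is not a Witt space, and that $SD(\X)$ is nonempty. Then every integer is the signature of a self-dual sheaf on $\X$.
\end{corollary}

\begin{proof}
Choose a point of $N$. We may add to $[\bS]$ any class coming from this point, and the composition $W_n(\pt)\to W_n(\X)\to W_n(\pt)$ is the identity of $\Z$.
\end{proof}

Any finite number of these sheaves are constructible for a common triangulation. So the signature varies already for a fixed stratification.

\begin{remark}
The $L$-class of a self-dual complex \cite{CS} depends only on its Witt class. It defines a natural map $W_n(\,\cdot\,)\to\bigoplus_jH_{n-4j}(\,\cdot\,;\Q)$, which is a rational isomorphism; compare \cite[\S5]{Woolf}. So if $SD(\X)$ is nonempty, the $L$-classes of its members form a coset of a full lattice in the image of $\bigoplus_jH_{n-4j}(N;\Q)$. The $L$-class is well defined exactly modulo this image.
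\end{remark}

We turn to the classification.

\begin{definition}
Two sheaves $\bS_0,\bS_1\in SD(\X)$ are {\bf concordant} if some self-dual sheaf on $\X\times(0,1)$ agrees with the pullback of $\bS_0$ near $\X\times\{0\}$ and with the pullback of $\bS_1$ near $\X\times\{1\}$.
\end{definition}

Let $\bS_0,\bS_1\in SD(\X)$ and $0<t<1$. Take the pullback of $\bS_0$ to $\X\times(0,t)$, the pullback of $\bS_1$ to $\X\times(t,1)$, and $\IC$ on $(\X\setminus N)\times(0,1)$. These glue to a self-dual sheaf $\bA_{01}$ on the complement of $N\times\{t\}$ in $\X\times(0,1)$. Its boundary along $N\times\{t\}$ is the \emph{difference class}
\begin{equation*}
	\delta(\bS_0,\bS_1)=\pm\partial[\bA_{01}]\in W_n(N),
\end{equation*}
which does not depend on $t$.

The total boundary of $[\bA_{01}]$, including the two ends, vanishes in $W_n(\X\times[0,1])=W_n(\X)$. So by (W4) we can fix the sign above, depending only on $n$, so that
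\begin{equation}\label{eq:diff}
	\delta(\bS_0,\bS_1)\ \text{ maps to }\ [\bS_1]-[\bS_0]\in W_n(\X).
\end{equation}

\begin{theorem}\label{thm:conc}
For any $\bS_0\in SD(\X)$, the map $\bS\mapsto\delta(\bS_0,\bS)$ induces a bijection from the set of concordance classes of self-dual sheaves on $\X$ onto $W_n(N)$.
\end{theorem}

\begin{proof}
First we check that
\begin{equation}\label{eq:cocycle}
	\delta(\bS_0,\bS_2)=\delta(\bS_0,\bS_1)+\delta(\bS_1,\bS_2).
\end{equation}
Glue the three pullbacks with cuts at $t_1<t_2$. The two boundary components of the resulting sheaf are the terms on the right. Outside $N\times[t_1,t_2]$ this sheaf agrees with $\bA_{02}$. So \eqref{eq:cocycle} follows from the naturality of $\partial$ and the isomorphism $W_n(N\times[t_1,t_2])\cong W_n(N)$.

A concordance from $\bS_0$ to $\bS_1$ agrees with $\bA_{01}$ outside some set $N\times[\epsilon,1-\epsilon]$. The same reasoning then gives $\delta(\bS_0,\bS_1)=0$. Conversely, if $\delta(\bS_0,\bS_1)=0$, then $[\bA_{01}]$ extends to $\X\times(0,1)$. The non-Witt locus of this cylinder is $N\times(0,1)$. So Theorem \ref{thm:ext}, with $Z=N\times\{t\}$, gives a concordance. By \eqref{eq:cocycle} the map is well defined and injective on concordance classes.

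For surjectivity let $y\in W_n(N)$. Let $M$ be a regular neighborhood of $N$, and let $\X'=M\cup_{\partial M}(-M)$ be its double. This is a compact pseudomanifold whose non-Witt locus consists of $N$ and its mirror image. It retracts onto $N$, so $W_n(N)\to W_n(\X')$ is injective. Since $\bS_0$ agrees with $\IC$ near $\partial M$, its two copies glue to $\bS_0'\in SD(\X')$.

Theorem \ref{thm:ext}, with $Z=N$, gives $\bS'\in SD(\X')$ of class $[\bS_0']+y$ that agrees with $\bS_0'$ outside a compact subset of the interior of $M$. Restrict $\bS'$ to the interior of $M$ and extend by $\IC$ to obtain $\bS\in SD(\X)$. The map $\partial$ commutes with restriction to open sets. So $\delta(\bS_0',\bS')$ equals $\delta(\bS_0,\bS)$ on $N$ and zero on the mirror image. By \eqref{eq:diff}, the classes $\delta(\bS_0,\bS)$ and $y$ have the same image in $W_n(\X')$. Hence they are equal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
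\section{Example: Dependence of the signature on the mezzoperversity}\label{sec:sign}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem 4.1 of \cite{Ban06} asserts that, on a closed oriented pseudomanifold with a fixed stratification $\cX$, all objects of $SD(\X,\cX)$ have the same signature. The following counterexample uses only the definitions.

\begin{example}\label{ex:main}
Let $\Delta$ be a closed triangle. Let $\X$ be obtained from $\Delta\times T^2$ by collapsing $\{y\}\times T^2$ to a point for each $y\in\partial\Delta$. This is a four-dimensional oriented pseudomanifold, singular along the circle $\partial\Delta$. Stratify it by the regular part, the three open edges (with link $T^2$), and the three vertices (with link the suspension of $T^2$).

The toric description of $\mathbb{CP}^2$ presents it as a quotient of $\Delta\times T^2$, in which a circle subgroup is collapsed over each open edge and the whole torus over each vertex. If instead we collapse one fixed circle factor over all of $\partial\Delta$, we obtain $S^3\times S^1$. So there are maps
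\begin{equation*}
	f:\mathbb{CP}^2\lra\X,\qquad g:S^3\times S^1\lra\X .
\end{equation*}
Both are homeomorphisms over the regular part, and we orient the sources accordingly. Over each singular stratum both are trivial bundles, with fiber a circle or a point.

Hence $Rf_*\R$ and $Rg_*\R$ are constructible, constant of rank one on the regular part, and have cohomology only in degrees $0$ and $1$. This is the required stalk condition, since $\bar n(3)=\bar n(4)=1$. Both complexes are self-dual, being proper direct images from oriented manifolds. So both are self-dual sheaves for the same stratification. But
\begin{equation*}
	\mathbb{H}^2(\X;Rf_*\R)=H^2(\mathbb{CP}^2;\R)=\R,\qquad \mathbb{H}^2(\X;Rg_*\R)=H^2(S^3\times S^1;\R)=0 .
\end{equation*}
Their signatures are $\pm1$ and $0$.
\end{example}

The vertices in this example could be omitted from the stratification of the space, but that is not the cause. Identify the three vertices to one point and push both sheaves forward. The same conclusion holds, and now the stratification is the coarsest possible.

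The stratification is also smooth. By \cite[\S\S4--5]{ABLMP}, the two sheaves come from self-dual analytic mezzoperversities whose $L^2$ cohomologies in degree two have dimensions one and zero. So the analytic independence statement in \cite{ALMP2} fails as well.

The argument for independence is a bordism argument, and the example shows where such an argument is obstructed. Switch from one sheaf to the other at height $t$ in the cylinder. Above the edges this creates strata of codimension four, across which the sheaf extends. Above the vertices it creates points of codimension five, where further Lagrangians are needed. The signatures of the links of these points add up to $\pm\delta=\pm1$ in $W_4(N)\cong\Z$.

Independence does hold when this cannot happen. Fix a PL stratification $\cX$ of $\X$ with connected strata. Let $N_{\ev}$ be the closure of the union of the strata of even codimension contained in $N$.

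\begin{proposition}\label{prop:repair}
If $\bS_0,\bS_1\in SD(\X,\cX)$, then $[\bS_1]-[\bS_0]$ lies in the image of $W_n(N_{\ev})$. In particular, if $N$ contains no stratum of even codimension, then the Witt class, the signature and the $L$-classes are the same for all objects of $SD(\X,\cX)$.
\end{proposition}

\begin{proof}
Write $W^{\cX}_n$ for Witt groups of $\cX$-constructible complexes. The sequence (W1) holds for these when $Z$ is a closed union of strata.

On a stratum of codimension $2r+1$, the functor $\cD_n$ takes a local system in degree $q$ to one in degree $2r+1-q$. So every self-dual complex $\bB$ with locally constant cohomology has the Lagrangian $\tau_{\leq r}\bB$. (The connecting morphism of the truncation triangle is unique, hence symmetric.) Thus $W_n^{\cX}$ of the stratum vanishes.

By (W1) and induction over the strata, $W_n^{\cX}(N\setminus N_{\ev})=0$. Hence the restriction
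\begin{equation*}
	W_n^{\cX}(\X\setminus N_{\ev})\lra W_n^{\cX}(\X\setminus N)
\end{equation*}
is injective. Both sheaves agree with $\IC$ on $\X\setminus N$, so their classes are equal on $\X\setminus N_{\ev}$. Apply (W1) once more.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: Surface bundles and Borel--Serre compactifications}\label{sec:BS}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we compute the obstruction in some cases. Let $M$ be a regular neighborhood of $N$, and let $\pi:\partial M\to N$ be the restriction of its retraction onto $N$. The boundary $\partial M$ is a closed Witt space with a collar. The naturality of $\partial$, with (W4), gives
\begin{equation}\label{eq:geom}
	\ob(\X)=\pm\pi_*[\IC_{\partial M}].
\end{equation}

\begin{proposition}\label{prop:crit}
The pseudomanifold $\X$ carries a self-dual sheaf in each of the following cases.
\begin{itemize}
\item[i)] The reduced homology $\widetilde H_j(N;\Z)$ vanishes for all $j\equiv n-1\pmod 4$. This holds whenever $n\leq4$.
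\item[ii)] There is a PL map $f:\X'\to\X$, from a compact oriented Witt space, that is an orientation preserving homeomorphism over $\X\setminus N$. In this case the sheaf can be chosen to have the class $f_*[\IC_{\X'}]$, and hence the signature of $\X'$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $N$ is nonempty. The class $\ob(\X)$ vanishes in $W_{n-1}(\X)$, hence in $W_{n-1}(\pt)$. So it lies in the reduced group of $N$. Under (i) this group is zero, by the Atiyah--Hirzebruch spectral sequence. For $n\leq4$ the hypothesis holds because $\dim N\leq n-3$. Under (ii), the class $f_*[\IC_{\X'}]$ restricts to $[\IC]$. In both cases Theorem \ref{thm:exist} applies.
\end{proof}

The obstruction is not determined by the signatures of the links.

\begin{example}
Let $E\to B$ be a surface bundle over a closed surface with nonzero signature \cite{Atiyah}, and let $\X$ be its fiberwise suspension. Then $n=5$ and $N=B\sqcup B$. The links of the two singular strata are surfaces, so their middle cohomology contains Lagrangian subspaces. But by \eqref{eq:geom},
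\begin{equation*}
	\ob(\X)=\pm(\operatorname{sign}E,-\operatorname{sign}E)\neq0\quad\text{in }W_4(N)\cong\Z^2 .
\end{equation*}
So no PL stratification makes $\X$ an $L$-space.
\end{example}

In the other direction, an obstruction coming from monodromy may disappear after refinement. It was suggested in \cite{ALMP2} that compactifications of locally symmetric spaces of higher $\Q$-rank should give further Cheeger spaces. For $SL_3$ this is true, but only after changing the stratification.

\begin{example}
Let $\Gamma\subset SL_3(\Z)$ be a neat subgroup of finite index. Let $\X$ be the reductive Borel--Serre compactification of $\Gamma\backslash SL_3(\R)/SO(3)$ (see \cite{GHM}), triangulated compatibly with its natural stratification. It has dimension five. Its singular strata are modular curves, with link $T^2$, and points in the closures of these curves.

The monodromy along each curve acts on $H^1(T^2;\R)$ through a subgroup of finite index in $SL_2(\Z)$, and so preserves no line. Hence there is no self-dual sheaf for the natural stratification.

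The non-Witt locus $N$ is the whole boundary. It has dimension two, and it is connected because the rational Tits building of $SL_3$ is connected. By Proposition \ref{prop:crit}\textup{(i)} and Theorem \ref{thm:exist}, $\X$ is a Cheeger space for a finer stratification. By Theorem \ref{thm:conc}, its self-dual sheaves are classified up to concordance by $W_5(N)\cong H_1(N;\Z)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABLMP} P. Albin, M. Banagl, E. Leichtnam, R. Mazzeo, P. Piazza, \emph{Refined intersection homology on non-Witt spaces}, J. Topol. Anal. 7 (2015); arXiv:1308.3725.

\bibitem{ALMP1} P. Albin, E. Leichtnam, R. Mazzeo, P. Piazza, \emph{Hodge theory on Cheeger spaces}, J. Reine Angew. Math. 744 (2018); arXiv:1307.5473.

\bibitem{ALMP2} P. Albin, E. Leichtnam, R. Mazzeo, P. Piazza, \emph{The Novikov conjecture on Cheeger spaces}, J. Noncommut. Geom. 11 (2017); arXiv:1308.2844.

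\bibitem{Atiyah} M. F. Atiyah, \emph{The signature of fibre-bundles}, in: Global Analysis, Univ. Tokyo Press, 1969.

\bibitem{Balmer} P. Balmer, \emph{Triangular Witt groups. Part I: The 12-term localization exact sequence}, K-Theory 19 (2000).

\bibitem{Ban02} M. Banagl, \emph{Extending intersection homology type invariants to non-Witt spaces}, Mem. Amer. Math. Soc. 160 (2002), no. 760.

\bibitem{Ban06} M. Banagl, \emph{The $L$-class of non-Witt spaces}, Ann. of Math. 163 (2006), 743--766.

\bibitem{Ban07} M. Banagl, \emph{Topological invariants of stratified spaces}, Springer, 2007.

\bibitem{Ban17} M. Banagl, \emph{Topological and Hodge $L$-classes of singular covering spaces and varieties with trivial canonical class}, arXiv:1706.03578.

\bibitem{BK} M. Banagl, R. Kulkarni, \emph{Self-dual sheaves on reductive Borel--Serre compactifications of Hilbert modular surfaces}, Geom. Dedicata 105 (2004).

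\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{CS} S. Cappell, J. Shaneson, \emph{Stratifiable maps and topological invariants}, J. Amer. Math. Soc. 4 (1991).

\bibitem{Cheeger} J. Cheeger, \emph{On the spectral geometry of spaces with cone-like singularities}, Proc. Nat. Acad. Sci. USA 76 (1979).

\bibitem{Goresky} M. Goresky, \emph{Triangulation of stratified objects}, Proc. Amer. Math. Soc. 72 (1978).

\bibitem{GHM} M. Goresky, G. Harder, R. MacPherson, \emph{Weighted cohomology}, Invent. Math. 116 (1994).

\bibitem{GM1} M. Goresky, R. MacPherson, \emph{Intersection homology theory}, Topology 19 (1980).

\bibitem{GM2} M. Goresky, R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983).

\bibitem{HMM} A. Hassell, R. Mazzeo, R. Melrose, \emph{A signature formula for manifolds with corners of codimension two}, Topology 36 (1997).

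\bibitem{Kashiwara} M. Kashiwara, \emph{Self-dual t-structure}, Publ. Res. Inst. Math. Sci. 52 (2016).

\bibitem{Schlichting} M. Schlichting, \emph{Hermitian $K$-theory of exact categories}, J. K-Theory 5 (2010).

\bibitem{Siegel} P. Siegel, \emph{Witt spaces: a geometric cycle theory for $KO$-homology at odd primes}, Amer. J. Math. 105 (1983).

\bibitem{Thomas} T. Thomas, \emph{The Maslov index as a quadratic space}, Math. Res. Lett. 13 (2006).

\bibitem{Wall} C. T. C. Wall, \emph{Non-additivity of the signature}, Invent. Math. 7 (1969).

\bibitem{Woolf} J. Woolf, \emph{Witt groups of sheaves on topological spaces}, Comment. Math. Helv. 83 (2008); arXiv:math/0510196.

\end{thebibliography}

\end{document}
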